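\documentclass[preprint,authoryear,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\cost}{cost}
\newcommand{\norm}[1]{\lVert #1 \rVert_1}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Optimal Towns as Shortest Paths:\\
How Much Must a Town Planner Remember?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optimal \emph{$n$-town} consists of $n$ points of the planar integer
grid whose pairwise Manhattan distances have the smallest possible sum.
Demaine, Fekete, Rote, Schweer, Schymura, and Zelke proved that one can
be found in $O(n^{7.5})$ time. We give a short, self-contained proof,
which yields the better bound $O(n^4\log n)$. An optimal town is traced
out by a rectangle that becomes wider and flatter, and its cost can be
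read off from the numbers of points beyond the four sides of that
rectangle. The proof needs no symmetry and no bound on the width of a
town. For this reason it also gives a polynomial algorithm for choosing
the $n$ points from an arbitrary finite set in the plane.
\end{abstract}

\begin{keyword}
Manhattan distance \sep average pairwise distance \sep dynamic
programming \sep cut method
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

How should $n$ buildings be placed on a street grid so that the average
trip between two of them is as short as possible? The same question
arises when a job is assigned to $n$ processors of a mesh. A roughly
round shape does well, but finding the exact optimum requires deciding
on every point near the boundary, and these decisions all interact.

\citet{DFRSSZ} showed that such an \emph{optimal $n$-town} can be
computed in $O(n^{7.5})$ time. Their dynamic program remembers sums of
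distances to the buildings placed so far, and it takes a series of
geometric lemmas to keep the table small. In this paper we show that it
is enough to remember numbers of buildings. The geometry then shrinks to
one exchange argument.

\subsection{Related Work}

\paragraph{Optimal Towns}
The proof of \citet{DFRSSZ} is the closest earlier work, and the only
earlier proof of a bound polynomial in $n$ that we know. It shows that
an optimal town is convex and nearly symmetric, bounds its aspect ratio,
and deduces from Pick's theorem that its width is $O(\sqrt n)$. The
table has eight parameters, four of which are distance sums, and
symmetry is used once more to limit their ranges. We borrow three ideas
from that proof: relocating a single point, the convexity of the total
distance to a town, and an inscribed rectangle that widens while the
points above and below it are counted.

\paragraph{Cities and Polyominoes}
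\citet{KMW} and \citet{BBDF} characterized the optimal continuous shape.
Equation~\eqref{eq:level} below is a discrete form of the variational
condition for that problem. Unions of crossing rectangles, as in our
Lemma~\ref{lem:sweep}, are known as L-convex polyominoes \citep{CR}.

\paragraph{The Cut Method}
Writing a sum of distances as a sum of products $k(n-k)$ over cuts goes
back to \citet{Wiener} for trees; see \citet{KGM} for an extension
beyond trees. Dynamic programs that price distances through the total
weight lying outside a subproblem appear in \citet{CSWW}, for
assignments on a line, and in \citet{ACLM}, for spanning trees.

\paragraph{Selecting Points from a Given Set}
For choosing $n$ out of $N$ given points in the plane, \citet{BBDFLMP}
gave a polynomial-time approximation scheme and an exact algorithm for
$n=3$. The complexity of the general problem remained undecided, and
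\citet{DFRSSZ} raised the possibility that dynamic programming could
settle it.

\subsection{Our Results}
We compute an optimal $n$-town in $O(n^4\log n)$ time
(Theorem~\ref{thm:main}). Every optimal town is traced out by a
rectangle that gains columns and loses rows (Lemma~\ref{lem:sweep}).
Each move of the rectangle crosses one cut, whose share of the cost
depends on a single count (Lemma~\ref{lem:price}). This leaves a
shortest-path problem (Lemma~\ref{lem:path}). The whole proof is in
Sections~\ref{sec:properties} and~\ref{sec:computing} and uses no
result from the literature.

Section~\ref{sec:variants} applies the same argument to $n$-block cities
and to the selection of $n$ out of $N$ points, which it solves in
$O(N^4n^3)$ time. Throughout, an arithmetic operation or a table access
takes unit time.

\section{Properties of Optimal Towns}\label{sec:properties}

An \emph{$n$-town} is a set $S\subset\Z^2$ of $n\ge1$ points. Its
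\emph{cost} is
\[
 c(S)=\sum_{\{s,t\}\subseteq S}\norm{s-t},
\]
and it is \emph{optimal} if no $n$-town is cheaper. Optimal towns exist
because costs are nonnegative integers.

A \emph{rectangle} is a product of two nonempty finite intervals of
integers. A \emph{move} turns one rectangle into another by appending a
column on the left or right, or by deleting the bottom or top row. A
\emph{sweep} is a sequence of rectangles $Q_0,\dots,Q_m$, $m\ge0$, that
leads by moves from a single column $Q_0$ to a single row $Q_m$. Its
\emph{trace} is $Q_0\cup\dots\cup Q_m$.

\begin{lemma}\label{lem:sweep}
Every optimal $n$-town $S$ is the trace of a sweep.
\end{lemma}

\begin{proof}
The total distance from a point $(x,y)$ to $S$ is
\[
 \varphi(x,y)=\alpha(x)+\beta(y),\quad\text{where}\quad
 \alpha(x)=\sum_{s\in S}|x-s_x|,\quad \beta(y)=\sum_{s\in S}|y-s_y|.
\]
Replacing $p\in S$ by a grid point $q\notin S$ changes the cost by
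$\varphi(q)-\norm{q-p}-\varphi(p)$. This cannot be negative, so
$\varphi(q)>\varphi(p)$. With $\tau=\max_{p\in S}\varphi(p)$, we obtain
\begin{equation}\label{eq:level}
 S=\{\,(x,y)\in\Z^2:\alpha(x)+\beta(y)\le\tau\,\}.
\end{equation}
Let $t_1<\dots<t_k$ be the values of $\alpha(p_x)$ for $p\in S$, and put
\[
 R_i=\{\,x\in\Z:\alpha(x)\le t_i\,\}\times
     \{\,y\in\Z:\beta(y)\le\tau-t_i\,\}.
\]
By \eqref{eq:level}, $R_i$ lies in $S$ and contains every $p\in S$ with
$\alpha(p_x)=t_i$. So the $R_i$ are nonempty and their union is $S$.
They are rectangles, since $\alpha$ and $\beta$ are convex.

As $i$ increases, the first factor of $R_i$ can only grow and the second
can only shrink. Hence we can pass from $R_i$ to $R_{i+1}$ within
$R_i\cup R_{i+1}$, by first deleting rows and then appending columns. To
complete the sweep, begin by building $R_1$ from one of its columns, and
end by reducing $R_k$ to one of its rows. \qed
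\end{proof}

Now take any sweep, with trace $S$. The \emph{profile} of one of its
rectangles is the tuple $(w,h,l,r,d,u)$. Here $w$ and $h$ are the
numbers of its columns and rows, and $l,r,d,u$ count the points of $S$
strictly to the left of its leftmost column, to the right of its
rightmost column, below its bottom row, and above its top row,
respectively.

\begin{lemma}\label{lem:price}
Let $S$ be the trace of a sweep, let $n=|S|$, and let $f(k)=k(n-k)$.
The first profile has $d=u=0$, the last has $l=r=0$, and all profiles
satisfy
\begin{equation}\label{eq:sum}
 wh+l+r+d+u=n.
\end{equation}
A move changes the profile $(w,h,l,r,d,u)$ as follows, and $c(S)$ is the
sum of the prices of all moves.
\begin{equation}\label{eq:moves}
\begin{array}{l|l|l}
\text{move}&\text{new profile}&\text{price}\\ \hline
\text{append left}  &(w+1,\ h,\ l-h,\ r,\ d,\ u)&f(l)\\
\text{append right} &(w+1,\ h,\ l,\ r-h,\ d,\ u)&f(r)\\
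\text{delete bottom}&(w,\ h-1,\ l,\ r,\ d+w,\ u)&f(d+w)\\
\text{delete top}   &(w,\ h-1,\ l,\ r,\ d,\ u+w)&f(u+w)
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
A sweep never gains a row and never loses a column. Thus $S$ lies within
the $y$-range of $Q_0$ and the $x$-range of $Q_m$, which gives the zeros
in the first and last profiles. The column $Q_0$, and every column at
the moment it is appended, contains all points of $S$ with its
$x$-coordinate: earlier rectangles miss that coordinate, and later ones
have no additional rows. Likewise, a deleted row contains all points of
$S$ with its $y$-coordinate: later rectangles miss that coordinate, and
earlier ones have no additional columns. This proves the middle column
of \eqref{eq:moves}. It also proves \eqref{eq:sum} for $Q_0$, and each
move preserves \eqref{eq:sum}.

Call the lines $x=j+\frac12$ and $y=j+\frac12$, $j\in\Z$, \emph{cuts}.
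The distance between two grid points is the number of cuts separating
them. A cut with $k$ points of $S$ on one side separates $f(k)$ pairs,
and so it contributes $f(k)$ to $c(S)$. A vertical cut contributes
nothing unless it runs between two columns of $Q_m$. In that case
exactly one move appends a column across it, and it has $l$ or $r$
points on the side of the new column. A horizontal cut contributes
nothing unless it runs between two rows of $Q_0$. In that case exactly
one move detaches a row along it, and it has $d+w$ or $u+w$ points on
the side of that row. Each move belongs to exactly one cut in this way,
and its price is the contribution of that cut. \qed
\end{proof}

For example, the $4\times4$ square without its corners is the trace of a
sweep with the following profiles and prices, so its cost is $152$:
\begin{multline*}
(1,4,2,6,0,0)\xrightarrow{36}(2,4,2,2,0,0)\xrightarrow{20}
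(2,3,2,2,2,0)\xrightarrow{20}(2,2,2,2,2,2)\\
\xrightarrow{20}(3,2,0,2,2,2)\xrightarrow{20}(4,2,0,0,2,2)
\xrightarrow{36}(4,1,0,0,2,6).
\end{multline*}

\section{Computing Optimal Solutions}\label{sec:computing}

Fix $n$. A \emph{state} is a tuple of integers $w,h\ge1$ and
$l,r,d,u\ge0$ that satisfies \eqref{eq:sum}. It is \emph{initial} if
$w=1$ and $d=u=0$, and \emph{final} if $h=1$ and $l=r=0$. From each
state we draw one arc for every line of \eqref{eq:moves} that leads to a
state, and we take the price as its length. A path is \emph{complete} if
it runs from an initial state to a final one.

The entries $l$ and $r$ announce points that have yet to be placed. The
next lemma says that on a complete path these announcements come true.

\begin{lemma}\label{lem:path}
Take a shortest complete path, and perform its moves, starting from a
column of the height given by its first state. The result is a sweep
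whose trace is an optimal $n$-town.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sweep} and~\ref{lem:price}, some complete path has
length equal to the optimal cost. So it suffices to show that every
complete path produces an $n$-town whose cost is the length of the path.

The rectangles produced have the dimensions $w,h$ of the states, and
hence they form a sweep. Its profiles and the states of the path both
obey the middle column of \eqref{eq:moves}, which does not involve $n$.
They agree in $d$ and $u$ at the start, where these are $0$, and
therefore throughout. They agree in $l$ and $r$ at the end, where these
are $0$, and therefore, going backwards, throughout. Thus the profiles
are the states. By Lemma~\ref{lem:price}, the trace has $n$ points and
its cost is the length of the path. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Given $n$, one can find an optimal $n$-town in $O(n^4\log n)$ time.
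\end{theorem}

\begin{proof}
There are $\sum_{w=1}^n\lfloor n/w\rfloor=O(n\log n)$ pairs $(w,h)$ with
$wh\le n$. Each allows at most $n^3$ triples $(l,r,d)$, and then
\eqref{eq:sum} determines $u$. So there are $O(n^4\log n)$ states, each
with at most four outgoing arcs. Every arc increases $w-h$. We can
therefore compute the distance $\cost(\sigma)$ from each state $\sigma$
to the final states in order of decreasing $w-h$, in constant time per
state. It is $0$ if $\sigma$ is final, and otherwise
\begin{equation}\label{eq:recursion}
 \cost(\sigma)=\min_{\sigma\to\sigma'}
 \bigl\{\operatorname{price}(\sigma\to\sigma')+\cost(\sigma')\bigr\},
\end{equation}
with $\min\emptyset=\infty$. Follow minimizing arcs from a cheapest
initial state, and output the first column and all appended columns. By
Lemma~\ref{lem:path}, they form an optimal $n$-town. \qed
\end{proof}

For the original bound $O(n^{7.5})$, even this counting is unnecessary:
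each of the six entries of a state has at most $n$ possible values.

\section{\boldmath $n$-Block Cities and Arbitrary Point Sets}
\label{sec:variants}

\citet{DFRSSZ} also treat \emph{$n$-block cities}, in which each point
of $S$ is spread uniformly over the unit square centered at it. The
average distance between two unit intervals at integer offset $j$ is
$\delta(j)=|j|$ for $j\ne0$, and $\delta(0)=\frac13$. The cost is
therefore
\[
 c_{\mathrm{city}}(S)=\frac12\sum_{s\in S}\sum_{t\in S}\rho(s-t),
 \qquad \rho(x,y)=\delta(x)+\delta(y).
\]

\begin{theorem}
An $n$-point set $S\subset\Z^2$ minimizing $c_{\mathrm{city}}$ can be
found in $O(n^4\log n)$ time.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:sweep}, define $\alpha$ and $\beta$ with
$\delta$ in place of the absolute value. They are convex on $\Z$ because
$\delta$ is. Replacing $p$ by $q$ now changes the cost by
$\varphi(q)-\rho(q-p)-\varphi(p)+\rho(0,0)$. Since
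$\rho(q-p)>\rho(0,0)$, we again get $\varphi(q)>\varphi(p)$, and the
rest of that proof is unchanged.

The difference $c_{\mathrm{city}}(S)-c(S)$ is one sixth of the sum of
the squared sizes of all rows and columns of $S$. In a sweep, each
column of the trace either is $Q_0$ or is appended once, and each row
either is $Q_m$ or is deleted once. So it suffices to charge an extra
$h^2/6$ for the initial state and for each appended column, and an extra
$w^2/6$ for the final state and for each deleted row. \qed
\end{proof}

The exchange argument moves one point at a time, so it also works when
only some locations are available.

\begin{theorem}\label{thm:select}
Given a set $P$ of $N$ points in the plane and $1\le n\le N$, an
$n$-point subset $S\subseteq P$ minimizing $c(S)$ can be found in
$O(N^4n^3)$ time.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the sets of $x$- and $y$-coordinates in $P$. We use
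the grid $X\times Y$ in place of $\Z^2$, where an interval is a run of
consecutive elements of $X$ or $Y$. The trace of a sweep now consists of
the points of $P$ in its rectangles.

For an optimal $S$, exchanging $p\in S$ with $q\in P\setminus S$ gives
$S=\{p\in P:\varphi(p)\le\tau\}$. The rectangles $R_i$, formed in
$X\times Y$, cover $S$ and contain no other point of $P$. Thus $S$ is a
trace, as in Lemma~\ref{lem:sweep}.

A profile or state is now a tuple $(Q,l,r,d,u)$ that includes the
rectangle itself, and $|P\cap Q|$ replaces $wh$ in \eqref{eq:sum}. In
the proof of Lemma~\ref{lem:price}, an appended column or deleted row
still contains all points of $S$ on its line, and all its points from
$P$ belong to $S$. Hence the affected counter changes by the number of
these points, rather than by $h$ or $w$. We put one cut into each gap
between consecutive coordinates and weight it by the length of the gap.
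The distance between two points is then the total weight of the cuts
separating them. Accordingly, the price of a move is the weight of its
cut times $f(k)$, where $k$ is, as before, the old value of $l$ or $r$,
or the new value of $d$ or $u$.

With $w$ and $h$ denoting the numbers of columns and rows of $Q$, the
definitions of initial and final states are unchanged. So is the proof
of Lemma~\ref{lem:path}, the rectangles now being given by the path, and
every arc still increases $w-h$. There are $O(N^4)$ rectangles and thus
$O(N^4n^3)$ states. After tabulating two-dimensional prefix sums in
$O(N^2)$ time, we can count the points of $P$ in any rectangle in
constant time. Hence \eqref{eq:recursion} takes constant time per state.
\qed
\end{proof}

\section{Outlook}\label{sec:outlook}

We have favored a short proof over a small exponent. The geometric
lemmas that we avoided can still be used to prune our graph. By
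Lemmas~2, 3, and~5 of \citet{DFRSSZ}, an optimal town can be placed so
that every row and column occupies an initial segment of
$0,-1,1,-2,2,\dots$ of length at most $2\sqrt n+5$. Sweep it by
appending columns in this order and deleting rows in the reverse order.
Each of the $h$ current rows contributes $0$ or $\pm1$ to $l-r$, and the
other rows contribute nothing. So $|l-r|\le h$, and likewise
$|d-u|\le w$. A state is determined by $w$, $h$, $l-r$, $d-u$, and $l$.
Only $O(n^3)$ states meet these bounds, and the running time drops to
$O(n^3)$.

All these bounds are polynomial in $n$, and they leave open whether the
optimal cost can be found in time polynomial in $\log n$. We also leave
open the case of three dimensions. Equation~\eqref{eq:level} and the cut
formula carry over, but the boxes that replace the $R_i$ depend on two
thresholds, and they no longer line up along a path.

\appendix

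\section{Program for the Optimal Cost}

The following \textsc{Python} function transcribes \eqref{eq:moves}
and~\eqref{eq:recursion}. It is included as a compact statement of the
algorithm; we have not run it, and no proof depends on it.

{\small
\begin{verbatim}
from functools import lru_cache
from math import inf

def optimal_cost(n):
    f = lambda k: k*(n-k)
    @lru_cache(maxsize=None)
    def cost(w, h, l, r, d, u):
        if h < 1 or l < 0 or r < 0: return inf   # not a state
        if h == 1 and l == r == 0:  return 0     # final state
        return min(f(l)   + cost(w+1, h, l-h, r, d, u),
                   f(r)   + cost(w+1, h, l, r-h, d, u),
                   f(d+w) + cost(w, h-1, l, r, d+w, u),
                   f(u+w) + cost(w, h-1, l, r, d, u+w))
    return min(cost(1, h, l, n-h-l, 0, 0)
               for h in range(1, n+1) for l in range(n-h+1))
\end{verbatim}
}

\end{document}
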